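# An almost sure Breuer–Major theorem with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milesis–Zheng and Ben Hariz recently proved Donsker's theorem for functions of a stationary Gaussian sequence under the sole hypotheses of the Breuer–Major theorem. Under the same hypotheses we couple the partial sums with sums of independent Gaussian variables, with error $o(\sqrt n)$ almost surely and in $L^2$. The error is measured in $\alpha$-variation, for every $\alpha>2$. Neither the rate nor the range of $\alpha$ can be improved. Strassen's invariance principle and the functional law of the iterated logarithm follow.

## 1. Results

Let $(X_i)_{i\in\mathbb Z}$ be a centered stationary Gaussian sequence in $\mathbb R^\nu$ with $X_0\sim\gamma=N(0,I)$. Put $R(i)=\mathbb E X_0X_i^{\mathsf T}$ and $r(i)=\|R(i)\|_{\rm op}\le1$. Write $f^{(d)}$ for the projection of $f$ on the $d$-th Wiener chaos, and set
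$$S_I(f)=\sum_{i\in I}f(X_i),\qquad S_n=S_{[1,n]}.$$
The Breuer–Major hypothesis, for an integer $m\ge1$, is
$$\sum_{i\in\mathbb Z} r(i)^m<\infty,\qquad G\in L^2(\gamma),\qquad G^{(d)}=0\quad(0\le d<m).\tag{BM}$$
Let $\sigma^2=\sum_i\mathbb E\,G(X_0)G(X_i)$, with $\sigma\ge0$.

### Previous results

Under (BM), the finite-dimensional distributions of $n^{-1/2}S_{[nt]}(G)$ converge to those of $\sigma W$, where $W$ is Brownian motion. This is due to Breuer and Major [7], and to Arcones [1] for $\nu>1$.

For $\nu=1$, Nourdin and Nualart [16] proved functional convergence when $G\in L^p$ for some $p>2$. Mansanarez, Poly and Zheng [14] treated $G\in L^2$ under extra assumptions on the covariance. The best known results under (BM) alone are those of Milesis and Zheng [15] and Ben Hariz [5], who prove **convergence in law in the uniform topology**. The paper [15] also proves
$$\big\|\max_{k\le n}|S_k(G)|\big\|_2\le C\sqrt n\,\|G\|_2 .$$
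Elad Altman, Klose and Perkowski [8] prove convergence in law in the variation rough path topology for functions in the Sobolev space $\mathbb D^{m,4}$.

Laws of the iterated logarithm were obtained under additional hypotheses by Ho [11], Arcones [2], and Azmoodeh, Peccati and Poly [3]; see the survey in [3, §1.2]. To my knowledge, neither that law nor an almost sure invariance principle was known under (BM) alone.

For i.i.d. summands with finite variance, Strassen [17] obtained a Gaussian approximation with error $o(\sqrt{n\log\log n})$. Major [13] reduced the error to $o(\sqrt n)$ by letting the Gaussian variances vary.

### What is new

For a real sequence $x$ and an integer interval $I$, put $x(I)=\sum_{i\in I}x_i$ and
$$V_\alpha(x;I)=\sup\Big(\sum_u|x(J_u)|^\alpha\Big)^{1/\alpha},$$
where the supremum is over families of disjoint subintervals $J_u\subset I$. This is the $\alpha$-variation of the partial sum path. It decreases in $\alpha$ and dominates the maximal partial sum. We write $V_\alpha(f;I)$ when $x_i=f(X_i)$.

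**Theorem 1.** *Assume (BM). There are deterministic numbers $s_i>0$ with $s_i\to\sigma$ and, on an extension of the probability space, i.i.d. $N(0,1)$ variables $\xi_i$ such that for every $\alpha>2$,*
$$n^{-1/2}\,V_\alpha\big((G(X_i)-s_i\xi_i)_i;[1,n]\big)\longrightarrow0\qquad\text{almost surely and in }L^2 .$$
*In particular,*
$$S_n(G)=\sum_{i\le n}s_i\xi_i+o(\sqrt n)\qquad\text{almost surely.}$$

No smoothness of $G$, extra moment, spectral density or rate of decay of $r$ is assumed.

**Corollary 2.** *Assume (BM) and let $\alpha>2$.*

1. *$V_\alpha((G(X_i)-\sigma\xi_i)_i;[1,n])$ is $o(\sqrt n)$ in $L^2$ and $o(\sqrt{n\log\log n})$ almost surely.*
2. *The polygonal interpolation $\mathcal S_n$ of $k/n\mapsto S_k(G)/\sqrt n$ converges in law to $\sigma W$ in the $\alpha$-variation norm.*
3. *Almost surely, $\mathcal S_n/\sqrt{2\log\log n}$ is relatively compact in $C[0,1]$, with cluster set $\{t\mapsto\sigma\int_0^t\psi:\int_0^1\psi^2\le1\}$. In particular, $\limsup S_n(G)/\sqrt{2n\log\log n}=\sigma$.*
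4. *$\|V_\alpha(G;[1,n])\|_2\le C\sqrt n\,\|G\|_2$, with $C$ independent of $G$ and $n$.*

Part 2 contains the functional Breuer–Major theorem of [5] and its stationary discrete-time version in [15]. Part 4 strengthens the maximal inequality of [15] in the stationary case.

For an arbitrary $G\in L^2(\gamma)$ and any $m$ with $\sum r^m<\infty$, Theorem 1 applies to $\sum_{d\ge m}G^{(d)}$. It turns the expansion in [5, Theorem 1], which includes long memory, into a pathwise one:
$$S_n(G)=n\,\mathbb EG(X_0)+\sum_{1\le d<m}S_n(G^{(d)})+\sum_{i\le n}s_i\xi_i+o(\sqrt n)\quad\text{a.s.}$$
We do not treat the continuous-time and nonstationary settings of [15], or the iterated sums of [8].

**Proposition 3 (sharpness).**

1. *For every positive sequence $\varepsilon_n\to0$, there is an example satisfying (BM) in which $S_n(G)-\sum_{i\le n}s_i\xi_i=O(\varepsilon_n\sqrt n)$ a.s. fails for every coupling and every bounded sequence $(s_i)$.*
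2. *If the law of $G(X_0)$ is not $N(0,\sigma^2)$, the conclusion of Theorem 1 fails for $\alpha=2$.*

Also, one cannot take $s_i\equiv\sigma$ in Theorem 1. With constant variances, the almost sure rate in Corollary 2(1) is already optimal for i.i.d. summands [12].

### Method

The sequence $X$ may be determined by its past, so its own filtration is of no use. We instead realize all block sums as terminal values of martingales in one auxiliary time $t\in[0,1]$. The main estimate, Proposition 9, shows that their infinite bracket matrix is nearly diagonal, with errors summable over dyadic scales. Adding a small noise then makes the block sums exactly Gaussian and independent from some random scale on.

Several ingredients have precedents.

- Martingale embeddings were used for Gaussian approximation in [9].
- Completing a bracket to a deterministic value is a classical device; see [6].
- The diagram bounds of Section 2 develop those of [18, 7, 4].
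- Truncation followed by removal of the low chaoses appears in [5, 15].

Constants $C$ may depend on $m$, the covariance sequence and fixed exponents. We normalize $\|G\|_2\le1$, and we may assume $2<\alpha\le4$.

## 2. Moment estimates

Put
$$e(d)=1-\frac{d\wedge m}{2m}.$$
We use the standard bound $|\mathbb E f^{(d)}(X_0)g^{(d)}(X_i)|\le r(i)^d\|f^{(d)}\|_2\|g^{(d)}\|_2$. With Hölder's inequality it gives, uniformly in $d$,
$$\|S_n(f^{(d)})\|_2\le Cn^{e(d)}\|f^{(d)}\|_2.\tag{1}$$

For a Hilbert-valued Gaussian functional $\varphi$ and integers $0\le d\le D$, we also have
$$n^{e(D)}\|\varphi^{(d)}\|_2\le C\,(n\|\varphi\|_1)^{1-\theta}(\sqrt n\|\varphi\|_2)^{\theta},\qquad\theta=\frac{D\wedge m}m.\tag{2}$$
Indeed, $\|\varphi^{(d)}\|_2\le C\|\varphi\|_{1/e(D)}$. This is trivial if $D=0$ or $D\ge m$, and otherwise follows from hypercontractivity and duality. Interpolating between $L^1$ and $L^2$ gives (2).

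All graphs below are loopless multigraphs on $\{1,\dots,q\}$, with edge multiplicities $\mu_{uv}$.

**Lemma 4.** *Let $\rho:\mathbb Z\to[0,1]$ be even with $\sum\rho^m<\infty$. Let $\Gamma$ have degrees $D_u$, and let $J_u\subset\mathbb Z$ have at most $n_u$ elements, where $n_u\ge1$. Put*
$$\Sigma=\sum_{c_1\in J_1,\dots,c_q\in J_q}\ \prod_{u<v}\rho(c_u-c_v)^{\mu_{uv}},\qquad \Phi=\prod_un_u^{e(D_u)}.$$

- *(a) $\Sigma\le C\Phi$.*
- *(b) If $u,v$ are adjacent and $n_v\le n_u$, then $\Sigma\le C(n_v/n_u)^{1/(2m)}\Phi$.*
- *(c) If $\Gamma$ is connected, $q\ge3$, and some degree exceeds $m$, then $\Sigma\le C(\min_u n_u)^{-1/(2m)}\Phi$.*

*Proof.* Order the vertices, and let $f_u$ be the number of edges from $u$ to later vertices. Sum over the variables in this order. By Hölder's inequality, the sum over $c_u$ costs at most
$$\sup_z\sum_{c\in J_u}\rho(c-z)^{f_u}\le\Big(\sum\rho^m\Big)^{(f_u\wedge m)/m}n_u^{1-(f_u\wedge m)/m}.\tag{3}$$
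The reversed order has forward degrees $f'_u=D_u-f_u$, and $f_u\wedge m+f'_u\wedge m\ge D_u\wedge m$. The geometric mean of the two resulting bounds gives (a).

For (b), take an order ending in $v,u$, together with its reverse. Exchange the last two vertices in the first order only. This multiplies its bound by $(n_v/n_u)^{(\mu_{uv}\wedge m)/m}$.

For (c), some vertex $u$ of degree greater than $m$ has two distinct neighbours. Indeed, if a vertex of degree greater than $m$ has only one neighbour, that neighbour qualifies. Place $u$ between two of its neighbours in the order. Then $f_u\wedge m+f_u'\wedge m\ge m+1$. ∎

**Lemma 5.** *Let $q\ge2$ and let $\mathcal H_1,\dots,\mathcal H_q$ be closed subspaces of a Gaussian Hilbert space. Suppose that for $u\ne v$ the covariance form on $\mathcal H_u\times\mathcal H_v$ has norm at most $\rho_{uv}\le1/(2q)$. If $\varphi_u\in L^q$ is $\sigma(\mathcal H_u)$-measurable, then the diagram expansion $\mathbb E\prod_u\varphi_u=\sum_\Gamma w(\Gamma)$ holds, and*
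$$|w(\Gamma)|\le C\prod_u\|\varphi_u^{(d_u)}\|_2\prod_{u<v}2^{-\mu_{uv}}\rho_{uv}^{\,\mu_{uv}\wedge(m+1)},\tag{4}$$
*where $d_u$ are the degrees of $\Gamma$.*

*The same holds if the $\varphi_u$ take values in Hilbert tensor products and all tensor factors are paired by bounded bilinear forms, each joining two different vertices. The bound is then multiplied by the norms of these forms.*

*Proof.* For polynomials, apply Wick's formula. The symmetric kernel of $\varphi_u^{(d)}$ has norm $\|\varphi_u^{(d)}\|_2/\sqrt{d!}$. The graph $\Gamma$ arises from $\prod_u d_u!/\prod_{u<v}\mu_{uv}!$ pairings.

By repeated Cauchy–Schwarz, a contraction without loops is bounded by the product of the Hilbert norms of the tensors and the operator norms on the edges. This also covers the additional bilinear forms. Finally,
$$\frac{\prod_u\sqrt{d_u!}}{\prod_{u<v}\mu_{uv}!}=\prod_u\Big(\frac{d_u!}{\prod_v\mu_{uv}!}\Big)^{1/2}\le\prod_{u<v}q^{\mu_{uv}},$$
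and $(q\rho)^\mu\le2^{-\mu}(2q\rho)^{\mu\wedge(m+1)}$ when $2q\rho\le1$. This proves (4) for polynomials. The general case follows from their density in $L^q$ and dominated convergence. ∎

Capping multiplicities at $m+1$ preserves adjacency, the numbers $D_u\wedge m$, and the property $D_u>m$. So Lemma 4 applies to the terms of (4), and the factors $2^{-\mu_{uv}}$ make the sum over graphs converge. We use this without further comment.

**Lemma 6.** *Let $p\ge2$ be even and $\|f\|_\infty\le\lambda$. Suppose that $\sqrt n\|f\|_2\le\kappa$ and $n^{e(d)}\|f^{(d)}\|_2\le\kappa$ for $0\le d<m$. Then*
$$\mathbb E S_n(f)^p\le C\kappa^2(\kappa+\lambda)^{p-2}.$$

*Proof.* Split $[1,n]$ into a fixed number of residue classes, so that $r(i-i')\le1/(2p)$ for distinct indices in one class. It suffices to treat one class. Expand the $p$-th power according to which indices coincide.

The terms with all indices equal contribute at most $n\|f\|_p^p\le\kappa^2\lambda^{p-2}$.

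Every other pattern is a sum of $\mathbb E\prod_{u\le q}f(X_{i_u})^{p_u}$ over distinct indices, with $q\ge2$ and $\sum p_u=p$. For all $d$,
$$n^{e(d)}\|(f^{p_u})^{(d)}\|_2\le C\kappa(\kappa+\lambda)^{p_u-1}.$$
This is the hypothesis if $p_u=1$, and follows from (2) otherwise. Lemmas 5 and 4(a) bound the pattern by $C\kappa^q(\kappa+\lambda)^{p-q}$. ∎

## 3. Truncation and variation bounds

Write $f^\circ=f-\int f\,d\gamma$. Put
$$G_0=G\mathbf 1_{\{G^2\le1\}},\qquad G_k=G\mathbf 1_{\{2^{k-1}<G^2\le2^k\}}\quad(k\ge1),$$
and define $G_{\le k}$ and $G_{>k}$ by summation.

If $|f|\le|G_{>k}|$ and $2^k\ge n^{1-1/(4m)}$, then
$$n^{e(d)}\|f^{(d)}\|_2\le Cn^{1/2-1/(4m)}\qquad(1\le d<m).\tag{5}$$
To see this, take $1/s=1-1/(8m)$. Then $\|f^{(d)}\|_2\le C\|f\|_s\le C2^{k(1/2-1/s)}\le Cn^{-1/2+1/(4m)}$, while $e(d)\le1-1/(2m)$.

One summable sequence will control the tails of both $G$ and $r$. Let
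$$a_k=\|G_k\|_2^2,\qquad t_0=1,\qquad t_k=\sum_{2^{k-1}\le|i|<2^k}r(i)^m\quad(k\ge1),$$
and define
$$b_j=\sum_{k\ge0}\frac{a_k+t_k}{(1+|j-k|)^2}.$$
Then
$$\sum_jb_j<\infty,\qquad b_j\ge(1+j)^{-2},\qquad \max(a_k,t_k,b_k)\le(1+|j-k|)^2\,b_j.\tag{6}$$

At scale $j$ we use the following notation.

- $N=2^j$ and $B_j=(2^j,2^{j+1}]$.
- $\ell_j=\lceil4m\log_2(1/b_j)\rceil$ and $k_j=j-\ell_j$.
- $K_j$ is the largest power of two not exceeding $b_j^{-1/40}$.
- $\mathcal I_j$ is the partition of $B_j$ into $K_j$ equal intervals.
- $H_j=\sum_{k_j<k\le j}G_k$.

Since $\ell_j=O(\log j)$, we can fix $j_0$ such that $b_j<1$ and $k_j\ge(1-\frac1{4m})j$ for $j\ge j_0$. Only such $j$ are considered. Note that $K_j\to\infty$, that $N/K_j\ge2^{k_j}$, and that
$$G=G_{\le k_j}^\circ+H_j^\circ+G_{>j}^\circ .$$

The next lemma is the usual dyadic chaining, with a truncation that depends on the level.

**Lemma 7.** *Let $I$ be a dyadic interval of length $2^{l_0}$. Put $[x]_l=(\sum_J|x(J)|^\alpha)^{1/\alpha}$, the sum being over the dyadic $J\subset I$ of length $2^l$. If $x=\sum_{k=0}^{l_0}x^k$, then*
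$$V_\alpha(x;I)\le2\sum_{l=0}^{l_0}\Big(\Big[\sum_{k\le l}x^k\Big]_l+\big[\,|x^l|\,\big]_l\Big).$$

*Proof.* Decompose each of the disjoint intervals $J_u$ into its maximal dyadic subintervals. There are at most two of each length. On the pieces of length $2^l$, collect the terms $x^k$ with $k\le l$. By Minkowski's inequality these give the first sum.

What remains of $x^k$ is its sum over the pieces shorter than $2^k$. For each $u$, these pieces lie in at most two dyadic intervals $J$ of length $2^k$. Since $\sum_u\big(|x^k|(J_u\cap J)\big)^\alpha\le\big(|x^k|(J)\big)^\alpha$, they give the second sum. ∎

For random $x$ and $p\ge\alpha$, Minkowski's inequality gives
$$\|[x]_l\|_p\le2^{(l_0-l)/\alpha}\max_{|J|=2^l}\|x(J)\|_p.\tag{7}$$
In particular, for independent centered Gaussian variables $g_i$ with variances at most $s^2$, taking $x^0=g$ gives
$$\|V_\alpha(g;I)\|_p\le Cs|I|^{1/2}.\tag{8}$$

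**Lemma 8.**

- *(a) For even $p\ge4$ and dyadic $I$ with $2^{k_j}\le|I|\le N$, we have $\|V_\alpha(G^\circ_{\le k_j};I)\|_p\le C|I|^{1/2}$.*
- *(b) $\mathbb E\,V_\alpha(H_j^\circ;B_j)^4\le Cb_jN^2$.*
- *(c) $N^{-1/2}V_\alpha(G^\circ_{>j};B_j)\to0$ almost surely and in $L^2$.*

*Proof.* (a) Use Lemma 7 with $x_i^k=G_k^\circ(X_i)$ for $k\le k_j$, and $x^k=0$ otherwise. Let $n=2^l\le N$. Lemma 6 applies with $\kappa=\lambda=C\sqrt n$ to two functions.

The first is $G^\circ_{\le l\wedge k_j}$. Its chaoses of orders $1,\dots,m-1$ are those of $-G_{>l\wedge k_j}$, so (5) applies.

The second is $|G_l^\circ|$. Here we use (2) and $\|G_l^\circ\|_1\le Cn^{-1/2}$.

By (7), the norm in (a) is at most $C\sum_{l\le l_0}2^{(l_0-l)/\alpha}2^{l/2}\le C2^{l_0/2}$.

(b) Use Lemma 7 with $x_i^k=G_k^\circ(X_i)$ for $k_j<k\le j$, and $x^k=0$ otherwise. Let $k_j<k\le l\le j$, $n=2^l$ and $w=1+j-k$. We have $a_k\le w^2b_j$ and $n^{-1/(2m)}\le Cb_j$. By (5), Lemma 6 applies to both $f=G_k^\circ$ and $f=|G_k|^\circ$, with $\kappa=Cw\sqrt{nb_j}$ and $\lambda=2^{1+k/2}$. Hence
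$$\|S_n(f)\|_4\le C(\kappa+\sqrt{\kappa\lambda})\le C\sqrt n\,\big(wb_j^{1/2}+w^{1/2}b_j^{1/4}2^{-(l-k)/4}\big).$$
Sum over $k$, using $w\le\ell_j$ and $\ell_j^2b_j^{1/4}\le C$ for the first term, and $w\le(1+j-l)(1+l-k)$ for the second. Note also that $|G_l^\circ|\le|G_l|^\circ+2\|G_l\|_1$ and $n\|G_l\|_1\le C\sqrt n\,a_l\le C\sqrt n\,a_l^{1/4}$. We get
$$\Big\|S_n\Big(\sum_{k_j<k\le l}G_k^\circ\Big)\Big\|_4+\|S_n(|G_l^\circ|)\|_4\le C2^{l/2}(1+j-l)\,b_j^{1/4}.$$
Multiplying by $2^{(j-l)/\alpha}$ and summing over $l$ proves (b).

(c) We have
$$V_\alpha(G_{>j}^\circ;B_j)\le S_{B_j}(|G_{>j}|)+N\|G_{>j}\|_1,\qquad N\|G_{>j}\|_1\le\sqrt N\|G_{>j}\|_2^2=o(\sqrt N).$$
Since $\sum_j2^j\gamma(G^2>2^j)<\infty$, almost surely $S_{B_j}(|G_{>j}|)=0$ for large $j$. By (1), (5) and orthogonality, its $L^2$ norm is at most
$$N\|G_{>j}\|_1+CN^{1/2-1/(4m)}+C\sqrt N\|G_{>j}\|_2=o(\sqrt N).\qquad∎$$

## 4. The bracket estimate

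Let $F_j=\sum_{d\ge m}(G_{\le k_j})^{(d)}$. This is a bounded function minus a polynomial, and $F_j\to G$ in $L^2$. Chaos projections are bounded on $L^4$, so
$$\|F_j\|_2\le1,\qquad\|F_j\|_4^2\le C2^{k_j/2}\le C\eta_j\sqrt N,\qquad\text{where }\eta_j=b_j^{2m}.\tag{9}$$

Extend the probability space to carry a continuous centered Gaussian family $X_i(t)$, $0\le t\le1$, with
$$X_i(1)=X_i,\qquad\mathbb EX_i(s)X_{i'}(t)^{\mathsf T}=(s\wedge t)R(i'-i).$$
To do so, take an independent family $\tilde X$ with this covariance and put $X_i(t)=\tilde X_i(t)+t(X_i-\tilde X_i(1))$. Each $X_i(\cdot)$ is a standard Brownian motion in the joint filtration.

Itô's representation theorem gives
$$F_j(X_i)=\int_0^1\Psi_i^j(t)\cdot dX_i(t).$$
Here $\Psi^j_i$ is a functional of the path $X_i(\cdot)$ with values in $\mathsf H=L^2([0,1];\mathbb R^\nu)$. Its $d$-th chaos is the integrand of $F_j^{(d+1)}$. By the Itô isometry and the Burkholder–Davis–Gundy inequality,
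$$(\Psi^j_i)^{(d)}=0\quad(d<m-1),\qquad\|\Psi_i^j\|_2\le1,\qquad\|\Psi_i^j\|_4^2\le C\eta_j\sqrt N.\tag{10}$$

For $I\in\mathcal I_j$ define the continuous martingale
$$M_I(t)=2^{-j/2}\sum_{i\in I}\int_0^t\Psi^j_i\cdot dX_i,$$
so that $M_I(1)=2^{-j/2}S_I(F_j)$. Let $A_{II'}=\langle M_I,M_{I'}\rangle_1$.

**Proposition 9.** *Let $j\ge j'\ge j_0$, $h=j-j'$, $I\in\mathcal I_j$ and $I'\in\mathcal I_{j'}$. Then*
$$\operatorname{Var}A_{II'}\le Cb_j^{3/2}(1+h)^{-10}.$$
*If $I\ne I'$, then also $|\mathbb EA_{II'}|\le Cb_j^{1/4}2^{-h/4}$.*

*Proof.* Put $N'=2^{j'}$ and $Q=\sqrt{NN'}A_{II'}$. Then
$$Q=\sum_{i\in I,\,i'\in I'}\beta_{ii'}(\Psi_i^j,\Psi_{i'}^{j'}),\qquad\beta_{ii'}(\psi,\psi')=\int_0^1\psi^{\mathsf T}R(i'-i)\psi'\,dt,$$
and the form $\beta_{ii'}$ has norm at most $r(i-i')$.

**The mean.** We have $|\mathbb EQ|=|\mathbb E S_I(F_j)S_{I'}(F_{j'})|\le\sum_{i,i'}r(i-i')^m\le CN'$. If $I\ne I'$, the intervals are disjoint, so at most $z$ pairs $(i,i')$ are at distance $z$. By (6), $|\mathbb EQ|\le\sum_{k\le j+1}2^kt_k\le CNb_j$. Hence
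$$|\mathbb EA_{II'}|\le C\min(2^{-h/2},\,b_j2^{h/2})\le Cb_j^{1/4}2^{-h/4}.$$

**The variance.** We will prove
$$\operatorname{Var}Q\le CNN'\min\{b_j^2(1+h)^5,\ 2^{-h/(4m)}\}.\tag{11}$$
The geometric mean with weights $3/4$ and $1/4$ then gives the claim. Put $\delta=\max(\eta_j,\eta_{j'})^{1/m}\le1$. By (6),
$$\delta+N'^{-1/(2m)}\le Cb_j^2(1+h)^4.\tag{12}$$

*Step 1: weakly correlated cells.* The covariance matrix of $(X_0,X_z)$ tends to the identity as $|z|\to\infty$. Its least nonzero eigenvalue is therefore at least some $\lambda_0\in(0,1]$, uniformly in $z\in\mathbb Z$. Put $C_0=2/\lambda_0$, and fix an integer $L\ge2$ such that $C_0r(z)\le1/8$ for $|z|\ge L/2$.

Split $Q$ into $L^2$ sums according to the residues of $i$ and $i'$ modulo $L$. It suffices to treat one of them. Write $i=cL+x$ and $i'=c'L+y$, where $x,y$ are fixed and $|x-y|\le L/2$. The index $c$ takes at most $N$ values, and $c'$ takes at most $N'$ values. Any two of these values differ by less than $2N$.

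Abbreviate $\Psi_c=\Psi^j_{cL+x}$, $\Psi'_{c'}=\Psi^{j'}_{c'L+y}$ and $Y_{cc'}=\beta_{ii'}(\Psi_c,\Psi'_{c'})$. Define $\rho(0)=1$ and
$$\rho(c)=C_0\max\{r(cL),\,r(cL+x-y),\,r(cL-x+y)\}\le\tfrac18\qquad(c\ne0).$$
This function is even, $\sum\rho^m\le C$, and the form defining $Y_{cc'}$ has norm at most $\rho(c-c')$.

Let $\mathcal H_c$ be the Gaussian space spanned by the two paths $X_{cL+x}(\cdot)$ and $X_{cL+y}(\cdot)$. The covariance form on $\mathcal H_c\times\mathcal H_{c'}$ also has norm at most $\rho(c-c')$. Indeed, a unit-variance linear combination of the coordinates of $X_{cL+x}$ and $X_{cL+y}$ has a coefficient vector of squared norm at most $1/\lambda_0$. Passing from these vectors to the paths tensors the form with the identity of $L^2[0,1]$, which preserves its norm. So Lemma 5 applies to any two, three or four distinct cells.

*Step 2: bounds for one cell.* By (10),
$$N^{e(d+1)}\|\Psi_c^{(d)}\|_2\le\sqrt N,\qquad N'^{\,e(d+1)}\|(\Psi'_c)^{(d)}\|_2\le\sqrt{N'}.\tag{13}$$
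For $D\ge\max(d,1)$, (2) and (10) give
$$\begin{aligned}N^{e(D)}\|(\Psi_c\otimes\Psi_c)^{(d)}\|_2&\le C\delta N,\\ N'^{\,e(D)}\|(\Psi'_c\otimes\Psi'_c)^{(d)}\|_2&\le C\delta N',\\ N'^{\,e(D)}\|(\Psi_c\otimes\Psi'_c)^{(d)}\|_2&\le C\delta\,2^{-h/4}\sqrt{NN'}.\end{aligned}\tag{14}$$
For the last line, note that $\varphi=\Psi_c\otimes\Psi_c'$ satisfies
$$N'\|\varphi\|_1\le2^{-h/2}\sqrt{NN'},\qquad\sqrt{N'}\|\varphi\|_2\le C\sqrt{\eta_j\eta_{j'}}\,2^{-h/4}\sqrt{NN'}.$$

The scalar $Y_{cc}$ obeys these same two estimates, and hence the last line of (14). We bound the variances of the $Y_{cc}$ by the $L^2$ estimate. We bound their covariances by Lemmas 5 and 4(a) with $q=2$, where the empty graph cancels. This gives
$$\operatorname{Var}\sum_cY_{cc}\le C\delta^22^{-h/2}NN',$$
which is within (11).

It remains to sum $\operatorname{Cov}(Y_{c_1c_2},Y_{c_3c_4})$ over $c_1\ne c_2$ and $c_3\ne c_4$.

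*Step 3: quadruples with a coincidence.* Since $|\mathbb EY_{cc'}|\le\rho(c-c')^m$, the products of means contribute at most $CN'$. This is within (11).

In $\mathbb EY_{c_1c_2}Y_{c_3c_4}$, merge equal indices into one vertex. There are then two or three vertices, and at least one carries a tensor product from (14). Apply Lemma 5. Add to each graph two edges that account for the norms of the two forms $\beta$. Neither added edge is a loop.

A vertex of chaos order $d$ now has degree $d+1$ if it carries one factor, and $d+2$ if it carries two. Lemma 4(a), (13) and (14) bound the total by $C\delta NN'$.

If some vertex carries $\Psi\otimes\Psi'$, (14) supplies a further factor $2^{-h/4}$. Otherwise an added edge joins a vertex with $n_u=N$ to one with $n_v=N'$, and Lemma 4(b) supplies $2^{-h/(2m)}$. By (12), both cases are within (11).

*Step 4: four distinct cells.* Apply Lemma 5. The graphs with no edge between $\{1,2\}$ and $\{3,4\}$ sum to the product of the means, so they cancel in the covariance. Add the edges $12$ and $34$ to each remaining graph. The result is connected. By (10), it contributes only if all its degrees are at least $m$, and the chaos norms in (4) are at most $1$.

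With $(n_1,n_2,n_3,n_4)=(N,N',N,N')$ we thus have $\Phi=NN'$. Lemma 4(b) gives the second bound in (11). If some degree exceeds $m$, Lemma 4(c) and (12) give the first.

There remain finitely many connected $m$-regular graphs. All their multiplicities are at most $m-1$. Split the sum according to an edge $uv$ minimizing $|c_u-c_v|$, and the integer $1\le l\le j+1$ with $2^{l-1}\le|c_u-c_v|<2^l$. On every edge we may then replace $\rho$ by
$$\rho_l(c)=\rho(c)\mathbf 1_{\{2^{l-1}\le|c|<2N\}}.$$
By (6), $\tau_l:=\sum_c\rho_l(c)^m\le C(2+j-l)^2b_j$.

Use (3) for an order ending in $u,v$ and for its reverse. In each order the forward degrees are at most $m$ and sum to $2m$, which produces the factor $\tau_l^2$. In the first order, $c_u$ takes at most $2^{l+1}$ values once $c_v$ is fixed. Since $\mu_{uv}\le m-1$, this gains a factor $\min(1,2^{l+1-j'})^{1/m}$. Taking geometric means and summing over $l$, the total is at most
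$$CNN'\sum_{l=1}^{j+1}\tau_l^2\min(1,2^{l+1-j'})^{1/(2m)}\le CNN'\,b_j^2(1+h)^5.$$
This proves (11). ∎

## 5. The coupling

We need a form of Goldstein's coupling theorem [10], and include its short proof.

**Lemma 10.** *Let $P,P'$ be probability laws on a countable product of Polish spaces, and let $\pi_J(y)=(y_j)_{j\ge J}$. If $d_{TV}(\pi_JP,\pi_JP')\to0$, there is a coupling of $P$ and $P'$ under which the two sequences almost surely agree from some index on.*

*Proof.* Start with $P_0=P$ and $P_0'=P'$. At stage $J$, choose submeasures of $P_J$ and $P_J'$ whose images under $\pi_J$ both equal $\pi_JP_J\wedge\pi_JP_J'$. They are obtained by multiplying by Radon–Nikodym densities composed with $\pi_J$. By disintegration, couple these submeasures so that their $\pi_J$-coordinates agree. Subtract them to obtain $P_{J+1}$ and $P_{J+1}'$.

The parts removed at earlier stages have equal images under $\pi_J$, so $\pi_JP_J-\pi_JP_J'=\pi_JP-\pi_JP'$. Hence $P_{J+1}$ has mass $d_{TV}(\pi_JP,\pi_JP')$, which tends to $0$. The sum of the partial couplings is the required coupling. ∎

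For $I\in\mathcal I_j$ put
$$\sigma_j^2=|I|^{-1}\operatorname{Var}S_I(F_j),$$
so that $\mathbb EA_{II}=\sigma_j^2/K_j$. Since $F_j\to G$ and $|I|\to\infty$, (1) gives $\sigma_j\to\sigma$. Define
$$s_i^2=\sigma_j^2+K_j^{-2}\quad(i\in B_j,\ j\ge j_0),\qquad s_i=1\quad(i\le2^{j_0}).$$

**Proposition 11.** *On an extension of the probability space there are independent variables $g_i\sim N(0,s_i^2)$ such that*
$$2^{-j/2}\sum_{I\in\mathcal I_j}|S_I(F_j)-g(I)|\to0\quad\text{a.s.}$$

*Proof.* Let $\Delta$ be the diagonal matrix with $\Delta_{II}=\sigma_j^2/K_j+K_j^{-3}$ for $I\in\mathcal I_j$.

*Step 1: $\Delta-A$ is eventually positive semidefinite.* Consider the event that
$$\big|A_{II'}-\mathbf 1_{\{I=I'\}}\sigma_j^2/K_j\big|\le b_j^{1/8}(1+j-j')^{-3}\tag{15}$$
for all $j_0\le j'\le j$, $I\in\mathcal I_j$ and $I'\in\mathcal I_{j'}$. For large $j$, the mean bound of Proposition 9 is at most half the right side.

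By (6), $K_{j'}\le b_j^{-1/40}(1+|j-j'|)^{1/20}$. Chebyshev's inequality therefore bounds the probability that (15) fails at scale $j$ by
$$C\sum_{h\ge0}b_j^{-1/20}(1+h)^{1/20}\cdot b_j^{5/4}(1+h)^{-4}\le Cb_j.$$
By Borel–Cantelli, almost surely (15) holds for all large $j$.

Restrict the matrices to these scales. For $I\in\mathcal I_j$, sum the left side of (15) over all $I'$, at both smaller and larger scales. By (6), the sum is at most
$$\sum_{j'}K_{j'}\,b_{j\vee j'}^{1/8}(1+|j-j'|)^{-3}\le Cb_j^{1/10}\le CK_j^{-4}.$$
For large $j$ this is at most $K_j^{-3}$. So, from some random scale on, the symmetric matrix $\Delta-A$ is diagonally dominant, with diagonal entries in $[0,2K_j^{-3}]$.

Let $T$ be the least $J\ge j_0$ such that every finite principal submatrix of $\Delta-A$ with indices in $\bigcup_{j\ge J}\mathcal I_j$ is positive semidefinite. We have shown that $T<\infty$ almost surely.

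*Step 2: adding noise.* Conditionally on all the paths $X_i(\cdot)$, let $(\zeta_I)$ be centered Gaussian with covariance $\Delta-A$ on the scales $j\ge T$, and zero on the earlier scales. For large $j$, the conditional probability that $\max_{I\in\mathcal I_j}|\zeta_I|>K_j^{-5/4}$ is at most $2K_je^{-\sqrt{K_j}/4}\le Cb_j$. Hence, almost surely,
$$\sum_{I\in\mathcal I_j}|\zeta_I|\le K_j^{-1/4}\quad\text{for all large }j.\tag{16}$$
Put $\hat Y_I=M_I(1)+\zeta_I$.

*Step 3: the tail of $\hat Y$ is close to Gaussian in total variation.* Fix $J$ and a finite set of intervals at scales $j\ge J$. Restrict $M$, its bracket matrix $A(t)$, and $\Delta$ to this set. Let $\tau$ be the infimum of the times at which $\Delta-A(t)$ is not positive semidefinite, with $\tau=1$ if there are none.

By continuity, $A(\tau)\le\Delta$. So for every vector $\theta$, the local martingale
$$\exp\Big(\mathrm i\,\theta\cdot M(t\wedge\tau)+\tfrac12\theta^{\mathsf T}A(t\wedge\tau)\theta\Big)$$
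is bounded and has mean $1$. Equivalently,
$$\mathbb E\exp\Big(\mathrm i\,\theta\cdot M(\tau)-\tfrac12\theta^{\mathsf T}(\Delta-A(\tau))\theta\Big)=e^{-\theta^{\mathsf T}\Delta\theta/2}.$$
Thus $M(\tau)$ plus a conditionally centered Gaussian vector with covariance $\Delta-A(\tau)$ has exactly the law $N(0,\Delta)$.

On $\{T\le J\}$ we have $\tau=1$, because $A(t)$ is increasing in the matrix order. On this event, the vector just constructed has the same conditional law as the restriction of $\hat Y$. So the law of that restriction is within $\mathbb P(T>J)$ of $N(0,\Delta)$ in total variation.

This bound does not depend on the finite set. It therefore holds for the whole family $(\hat Y_I)$ at scales $j\ge J$.

*Step 4: conclusion.* Since $\mathbb P(T>J)\to0$, Lemma 10 applies. On an extension there are independent $Z_I\sim N(0,\Delta_{II})$ such that, almost surely, $Z_I=\hat Y_I$ for all but finitely many $I$.

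The family $(2^{j/2}Z_I)$ has the law of the block sums of independent $N(0,s_i^2)$ variables. Sample $(g_i)$ from its conditional law given these block sums. For large $j$ and $I\in\mathcal I_j$, we then have $S_I(F_j)-g(I)=-2^{j/2}\zeta_I$. Now use (16). ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Put $\xi_i=g_i/s_i$. On $B_j$, let $x_i=G^\circ_{\le k_j}(X_i)-g_i$. Any subinterval of $B_j$ consists of whole intervals of $\mathcal I_j$ and at most two partial ones. Therefore
$$V_\alpha(x;B_j)\le\sum_{I\in\mathcal I_j}|x(I)|+2\Big(\sum_{I\in\mathcal I_j}V_\alpha(x;I)^\alpha\Big)^{1/\alpha}.\tag{17}$$

For the first term, note that $G^\circ_{\le k_j}-F_j=-\sum_{1\le d<m}(G_{>k_j})^{(d)}$. By (1) and (5),
$$N^{-1/2}\,\mathbb E\sum_{I\in\mathcal I_j}|S_I(G^\circ_{\le k_j}-F_j)|\le CK_jN^{-1/(4m)}.$$
This is summable in $j$. With Proposition 11, the first term of (17) is $o(\sqrt N)$ almost surely.

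By Lemma 8(a) and (8), the second term of (17) has $L^p$ norm at most $CK_j^{1/\alpha-1/2}\sqrt N$. Choose an even $p$ with $p(1/2-1/\alpha)\ge40$. The probability that this term exceeds $\varepsilon\sqrt N$ is then at most $C_\varepsilon b_j$. So it too is $o(\sqrt N)$ almost surely.

Lemma 8(b), with Borel–Cantelli, handles $H_j^\circ$, and Lemma 8(c) handles $G^\circ_{>j}$. We obtain
$$U_j:=2^{-j/2}V_\alpha\big((G(X_i)-g_i)_i;B_j\big)\to0\quad\text{a.s.}$$
By Lemma 8 and (8), $U_j$ is at most the sum of a sequence bounded in $L^4$ and a sequence tending to $0$ in $L^2$. Hence $(U_j^2)$ is uniformly integrable, and $U_j\to0$ in $L^2$.

Finally, the variation over $[1,n]$ is at most the variation over $[1,2^{j_0}]$ plus $\sum_{j\ge j_0,\,2^j<n}2^{j/2}U_j$. This is $o(\sqrt n)$ almost surely and in $L^2$. The coupling does not depend on $\alpha$. ∎

**Proof of Corollary 2.** (1) Let $y_i=(s_i-\sigma)\xi_i$. Applying (8) on each $B_j$ gives $\|V_\alpha(y;[1,n])\|_2=o(\sqrt n)$. As a function of $(\xi_i)$, this variation is Lipschitz with constant $(\sum_{i\le n}(s_i-\sigma)^2)^{1/2}=o(\sqrt n)$. Gaussian concentration and Borel–Cantelli along $n=2^j$, together with monotonicity in $n$, show that it is $o(\sqrt{n\log\log n})$ almost surely. Combine this with Theorem 1.

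(2) The $\alpha$-variation of a polygonal path is attained on its vertices. The polygonal Gaussian walk has the law of the piecewise linear interpolation of $W$, which converges to $W$ in $\alpha$-variation. Now use the $L^2$ statement in (1).

(3) This follows from the almost sure statement in (1) and Strassen's theorem [17] for $(\xi_i)$.

(4) The maps $G\mapsto n^{-1/2}\|V_\alpha(G;[1,n])\|_2$ are continuous seminorms on the Hilbert space of functions satisfying (BM). They are pointwise bounded by (1) of this corollary and estimate (8). Apply the uniform boundedness principle. ∎

**Proof of Proposition 3.** (1) Enlarging $\varepsilon_n$, we may assume that it is nonincreasing and at least $n^{-1/4}$. Put $z_n=\sqrt{n\varepsilon_{n-1}}$ for $n\ge2$. Since $z_n=o(\sqrt n)$, we have $\#\{n:z_n\le y\}/y^2\to\infty$ as $y\to\infty$. So there is a symmetric variable $Y$ with finite variance and $\sum_n\mathbb P(|Y|\ge z_n)=\infty$.

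Take $m=\nu=1$, the $X_i$ independent, and $G(X_0)$ distributed as $Y$. Almost surely, $|G(X_n)|\ge z_n$ infinitely often, while $s_n\xi_n=O(\sqrt{\log n})=o(z_n)$. The proposed rate would force $G(X_n)-s_n\xi_n=O(\varepsilon_{n-1}\sqrt n)=o(z_n)$, a contradiction.

(2) Choose a bounded $1$-Lipschitz function $\phi$ with $\mathbb E\phi(G(X_0))\ne\mathbb E\phi(\sigma\xi_1)$. In any coupling,
$$n^{-1/2}V_2\big((G(X_i)-s_i\xi_i)_i;[1,n]\big)\ge\frac1n\sum_{i\le n}|G(X_i)-s_i\xi_i|\ge\Big|\frac1n\sum_{i\le n}\big(\phi(G(X_i))-\phi(s_i\xi_i)\big)\Big|.$$
Since $r(i)\to0$, the sequence $X$ is ergodic. By the ergodic theorem and the strong law of large numbers, the right side has a positive almost sure limit. ∎
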